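\documentclass[11pt,runningheads]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\def\ins{\mbox{\rm {\sf insert}}}
\def\eps{\varepsilon}

\begin{document}
\title{Grounded Forests and Linear-Time Arboricity Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The arboricity of a graph is the least number of forests into which its edges can be
partitioned. It equals $\lceil\gamma\rceil$, where $\gamma$ is the fractional arboricity.
We show that a multigraph with $m$ edges can be partitioned into at most
$\lceil(1+\eps)\gamma\rceil$ forests in $O(m\eps^{-1}\log\eps^{-1})$ time, which is
linear for every fixed $\eps$. The algorithm is deterministic, and it also returns a dense
subgraph that certifies the quality of the partition. The best previous linear-time
decomposition, from the 1990s, has approximation ratio $2$, and the fastest previous
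decomposition with a smaller ratio takes $O(m\log n)$ time. In particular, a graph of bounded
arboricity $a$ can now be partitioned into $a+1$ forests in linear time, where $2a-1$ were
used before. Our main idea is to attach every large tree to an artificial ground vertex.
This wastes a little of the capacity of the forests, but two large trees then never have to be joined.
\end{abstract}

\section{Introduction}
\label{sec-intro}

Arboricity is a standard measure of the sparseness of a graph. It has been studied since the
work of Nash-Williams~\cite{NW64} and Edmonds~\cite{Edm65} in the 1960s, and it governs the
running time of basic algorithms such as those for listing triangles and cliques~\cite{CN85}.

Many applications need the forests themselves and not just their number. Given a partition into $k$
forests, we can represent the graph by storing $k$ parents at each vertex, which yields short
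adjacency labels~\cite{KNR92,AMZ97}. Algorithms for colouring and for independent sets also
operate directly on such partitions~\cite{BE10}. The cost in these applications grows with $k$, so we
would like a partition that is both nearly optimal and cheap to compute.

\smallskip

A {\em forest decomposition} of a graph assigns a colour to every edge so that no cycle is
monochromatic. For example, the complete graph on $\{1,2,3,4\}$ decomposes into the paths
$1,2,3,4$ and $3,1,4,2$, and so has arboricity $2$. The textbook linear-time
method~\cite{Epp94,AMZ97} repeatedly deletes a vertex of minimum degree and gives distinct colours to
its remaining edges. It uses three forests on this example, and up to $2a-1$ forests on a graph of
arboricity $a$.

To our knowledge, that factor of $2$ has never been improved in linear time. Every known
decomposition algorithm with a better ratio loses at least a factor $\log n$, where $n$ is the number of
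vertices, even when the arboricity is constant. These algorithms move edges between the forests. The
logarithmic factors come from the length of the chains of moves, and from the dynamic trees used to
find the edge that a move displaces. We remove both.

\paragraph{Main results.}
Let $\gamma$ be the fractional arboricity (defined in Section~\ref{sec-tools}), so that
$a=\lceil\gamma\rceil$. Our contributions are as follows.

\begin{enumerate}
\item For any $0<\eps\le1/2$, we partition a multigraph into at most $\lceil(1+\eps)\gamma\rceil$
forests in $O(m\eps^{-1}\log\eps^{-1})$ time, deterministically. This is the first linear-time
approximation scheme for forest decomposition. It is faster than the schemes of Blumenstock and
Fischer~\cite{BF20} and of Quanrud~\cite{Qua24}, and it matches the bound known for approximate
weighted matching~\cite{DP14}.

\item We partition a multigraph of arboricity $a$ into at most $a+1$ forests in $O(ma\log(2a))$ time.
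The comparable algorithm in~\cite{BF20} produces $a+2$ forests in $O(ma\log n\log^*a)$ time, for
simple graphs.

\item We convert a partition of a simple graph into $p$ pseudoforests into a partition into $p+1$ forests
in $O(mp\log(2p))$ time. Kowalik~\cite{Kow06} asked for a fast conversion of this kind, and the
deterministic solution in~\cite{BF20} takes $O(mp\log p+m\log n)$ time.
\end{enumerate}

\paragraph{Roadmap.}
Section~\ref{sec-tools} collects definitions and two known facts, and Section~\ref{sec-related}
discusses earlier algorithms and what we take from them. Section~\ref{sec-exchange} gives a simple data
structure for exchanging the edges of a forest. Section~\ref{sec-few}, the core of the paper, uses it to find
a decomposition in linear time when the number of forests is bounded. Section~\ref{sec-many} lifts
that restriction and derives the three results above. We close with some questions in
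Section~\ref{sec-conclusion}.

\section{Tools}
\label{sec-tools}

We work on a RAM whose words can hold $m$ and $1/\eps$. Logarithms are to base $2$.

\paragraph{Graphs.}
The input $G=(V,E)$ has $n$ vertices and $m\ge1$ edges. Parallel edges are allowed, and each of
them counts towards $m$. There are no loops and no isolated vertices, so $n\le2m$. For
$S\subseteq V$, we write $E[S]$ for the set of edges with both ends in $S$. A {\em pseudoforest} is a graph
with at most one cycle in each connected component.

\paragraph{Rank.}
The {\em rank} $r(X)$ of a set $X$ of edges is the size of a largest forest contained in $X$. It
equals the sum of $|S|-1$ over the vertex sets $S$ of the connected components of $X$. If a forest $F$,
possibly on a larger vertex set, connects the two ends of every edge of $X$, then $r(X)\le|F|$.

\paragraph{Density.}
The {\em density} of a set $S\subseteq V$ with $|S|\ge2$ is $\rho(S)=|E[S]|/(|S|-1)$. The
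{\em fractional arboricity} $\gamma$ is the largest density of any such set. Since a forest has at most
$|S|-1$ edges inside $S$, every set $S$ certifies that at least $\rho(S)$ forests are necessary.

\begin{theorem}[Nash-Williams~\cite{NW64}]
The arboricity of $G$ is $a=\lceil\gamma\rceil$.
\end{theorem}

If $X\subseteq E$ satisfies $|X|>c\cdot r(X)$, then by averaging the vertex set $S$ of some component of $X$
has $\rho(S)>c$. We can find this component in $O(m)$ time.

\paragraph{Peeling.}
Repeatedly delete a vertex of minimum degree, and let $d$ be the largest degree that a vertex has when it is
deleted. With the vertices kept in buckets by degree, this takes $O(m)$ time~\cite{MB83}. Give the edges
deleted with each vertex distinct colours from $\{1,\ldots,d\}$. The first vertex to be deleted from a cycle
gives its two cycle edges different colours, so each colour class is a forest. At the moment the value
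$d$ is attained, the remaining set $S$ has minimum degree $d$, so $|E[S]|\ge d|S|/2$.

\begin{lemma}[\cite{Epp94,AMZ97}]
\label{lem-peel}
In $O(m)$ time we can find an integer $d$, a partition of $E$ into $d$ forests, and a set $S$ with
$\rho(S)>d/2$.
\end{lemma}

\section{Related Work}
\label{sec-related}

Forest decomposition is a case of matroid partitioning, so it can be solved exactly in polynomial
time~\cite{Edm65}. Gabow and Westermann~\cite{GW92} gave faster algorithms for graphs, and
Gabow~\cite{Gab98} reached $O(m^{3/2}\log(n^2/m))$ time. Cen et al.~\cite{CFLLP25} compute the
arboricity of a weighted graph in $\sqrt n\,m^{1+o(1)}$ time. Very recently, optimal decompositions have
been obtained in $m^{1+o(1)}$ time~\cite{GHJKMS26,Arb26}.

Among approximation schemes, that of Toko Worou and Galtier~\cite{TG16} finds a set of density at least
$\gamma/(1+\eps)$ in $O(m\eps^{-2}\log^2n\log(m/n))$ time, but it does not produce forests.
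Kowalik~\cite{Kow06} finds a nearly optimal partition into pseudoforests in $O(m\eps^{-1}\log n\log a)$
time. Blumenstock and Fischer~\cite{BF20} divide these pseudoforests into small groups and convert each group
into forests using link-cut trees. For simple graphs this gives
$\lceil(1+\eps)\lceil(1+\eps)d^*\rceil\rceil$ forests, where $d^*=\max_S|E[S]|/|S|$. Their time is
$O(m\eps^{-1}\log n\log a)$, or $O(m\log n)$ for fixed $\eps$. Harris, Su and Vu~\cite{HSV21} obtain
nearly optimal decompositions in the distributed setting.

The work closest to ours is that of Quanrud~\cite{Qua24}, which builds on the push-relabel method for
matroids of Frank and Mikl\'os~\cite{FM12}. For a given number $k$ of forests, he solves the approximate
covering problem in time $O(m\alpha(n)+nk\eps^{-1}\log n\,(\log n+\alpha(n)\log k))$, where $\alpha$ is
the inverse Ackermann function.

We use the same framework. The levels on the edges and the exchange rule are from~\cite{FM12}.
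Keeping the forests nested at every level, so that a suitable forest can be found by binary search, is
from~\cite{Qua24}; nested forests also appear in~\cite{RT85}. The fact that level sets shrink geometrically
unless the graph has a dense part is the usual reason why $O(\eps^{-1}\log n)$ levels
suffice~\cite{BF99,Kow06,Qua24}. We use it to bound the {\em sum} of the levels. Our reduction from many
forests to few adapts the grouping of~\cite{BF20} to multigraphs. The new ingredients are the exchange of
edges by time stamps and, above all, the grounding of large trees.

\section{Exchanging Edges without Dynamic Trees}
\label{sec-exchange}

We add to $V$ a new vertex $g$, called the {\em ground}. A {\em layered forest} is a forest $F$ on
$V\cup\{g\}$ in which each edge has a nonnegative integer {\em level}. Let $F^{\ge\ell}$ consist of the edges of
level at least $\ell$, and let $\Pi_\ell$ be the partition of $V\cup\{g\}$ into the connected components of
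$F^{\ge\ell}$. We call these components {\em $\ell$-blocks}. Clearly $\Pi_{\ell+1}$ refines $\Pi_\ell$. A
block is {\em grounded} if it contains $g$. The {\em weight} of a block is infinite if it is grounded,
and is its number of vertices otherwise.

The forest starts empty and changes through a single operation, $\ins(e,\ell)$, which adds the edge $e$ at level
$\ell$. It may be called only under the following condition:
\begin{quote}
$(*)$ the ends of $e$ lie in different $\ell$-blocks and, if $\ell\ge1$, in the same $(\ell-1)$-block.
\end{quote}
For $\ell\ge1$ the new edge closes a cycle, and the operation must {\em eject} an edge of level $\ell-1$ from
that cycle. Any such edge will do, and this freedom lets us avoid looking at the cycle.

Consider an $\ell$-block $C$. If we contract the $(\ell+1)$-blocks inside $C$, the edges of level exactly
$\ell$ inside $C$ form a tree $T(C)$ whose nodes are those blocks. We keep each tree $T(C)$ rooted. Every block
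has a descriptor containing:
\begin{enumerate}
\item its weight and a list of its vertices;
\item the edge of $F$ that joins it to its parent, if it has one;
\item an integer {\em stamp}.
\end{enumerate}
We maintain the property that, in every tree $T(C)$, a child has a strictly larger stamp than its parent.
Initially all blocks are singletons with no parent and stamp $0$. For now we assume that the descriptor of
the $\ell$-block of a given vertex can be found in constant time. Section~\ref{sec-time} explains the storage.

Let $A$ and $B$ be the two $\ell$-blocks joined by $e$. The operation has two parts.

\paragraph{Ejecting an edge.}
This part is skipped when $\ell=0$. Otherwise $A$ and $B$ are nodes of the same tree $T(C)$, where $C$ is an
$(\ell-1)$-block. Name them so that the stamp of $A$ is at most that of $B$. Then $A$ is not a descendant of
$B$. Hence $B$ is not the root, and its parent edge $f$ lies on the path from $B$ to $A$ in $T(C)$. We eject
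$f$, and we give the merged block $A\cup B$ the stamp and the parent edge (if any) of $A$.

The edge $f$ has level $\ell-1$ and lies on the cycle closed by $e$. All edges of this cycle have level at
least $\ell-1$. Therefore $F$ remains a forest, and $\Pi_0,\ldots,\Pi_{\ell-1}$ do not change. The children
of $A$ and of $B$ become children of $A\cup B$, and all of them have larger stamps than $A$. They refer to
their parent through an edge of $F$, so their descriptors need no update. This part takes constant time.

\paragraph{Joining two trees.}
The edge $e$ links $T(A)$ and $T(B)$ into $T(A\cup B)$. As is customary when rooted trees are linked (see,
e.g.,~\cite{WT92}), we rebuild only one side. Let $L$ be the lighter of $A$ and $B$, with ties broken
arbitrarily. It is not grounded. By scanning the vertices of $L$ we collect the nodes of $T(L)$ and their
parent edges. We root $T(L)$ at the node containing an end of $e$, make $e$ the parent edge of that node, and
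reset the other parent edges accordingly. We then give the nodes of $T(L)$ new stamps, in top-down order, from a
counter that exceeds all earlier stamps. The stamp property now holds in $T(A\cup B)$. Finally we move the
vertices of $L$ to the descriptor of the other block, which becomes the descriptor of $A\cup B$.

No other tree is affected by either part. This establishes the following.

\begin{lemma}
\label{lem-insert}
Under condition $(*)$, the operation $\ins(e,\ell)$ merges the two $\ell$-blocks containing the ends of $e$
and leaves every $\Pi_i$ with $i\ne\ell$ unchanged. It ejects one edge of level $\ell-1$ if $\ell\ge1$, and no
edge if $\ell=0$. Its time is proportional to the number of vertices in the lighter of the two blocks.
\end{lemma}

In general a vertex can be on the lighter side $\log n$ times at each level. We next arrange for blocks to
be grounded after only a few doublings.

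\section{Decomposition into Few Forests}
\label{sec-few}

In this section we are given integers $k\ge1$ and $t\ge2$, and we put $\delta=1/t$ and $s=t^2$. We will either
partition $E$ into $k$ forests or find a set of density greater than $(1-\delta)^2k$.

Whenever a block reaches $s$ vertices, we join it to the ground by a {\em virtual} edge. The edges of $G$ are
called {\em real}. Two large blocks now appear to be connected already, so we never link them. The price is
that each virtual edge occupies a place in a forest that a real edge could have used.
Section~\ref{sec-algorithm} gives the algorithm, Section~\ref{sec-virtual} shows that the price is small, and
Section~\ref{sec-time} bounds the time.

\subsection{The algorithm}
\label{sec-algorithm}

We keep layered forests $F_1,\ldots,F_k$, and write $\Pi_{j,\ell}$ for the partition into $\ell$-blocks of
$F_j$. We also keep the counters
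\[
R_\ell=\sum_{j=1}^k|F_j^{\ge\ell}|=\sum_{j=1}^k\bigl(n+1-|\Pi_{j,\ell}|\bigr).
\]
By Lemma~\ref{lem-insert}, $R_\ell$ is simply the number of insertions made so far at level $\ell$.

Every real edge has a level, which it retains when it is ejected. At any time a real edge is in exactly one
forest, or on a {\em waiting list}, or is the single {\em current} edge. At the start the forests are empty
and all real edges are waiting, with level $0$. If there is no current edge we take any waiting edge as the
current one. A {\em step} treats the current edge $e$ as follows.

\begin{enumerate}
\item Let $\ell$ be the level of $e$. While the ends of $e$ lie in the same block of $\Pi_{k,\ell}$, increase
$\ell$, and the level of $e$, by one. We call each increase a {\em raise}.
\item Find by binary search the least $j$ such that the ends of $e$ lie in different blocks of
$\Pi_{j,\ell}$. Call $\ins(e,\ell)$ on $F_j$.
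\item If the merged block is not grounded and has at least $s$ vertices, create a virtual edge $e'$ from one
of its vertices to $g$, and call $\ins(e',\ell)$ on $F_j$.
\item At most two edges have been ejected. Discard the virtual ones. If a real edge was ejected, it becomes
the current edge. If two were, one becomes current and the other joins the waiting list.
\item If $\ell\ge1$ and $R_\ell>(1-\delta)R_{\ell-1}$, then {\em fail at level $\ell$} and stop.
\end{enumerate}

The loop in item~1 ends because $e$ is not a loop and all blocks at sufficiently high levels are singletons.
The algorithm {\em succeeds} when no edge is current or waiting. Deleting the virtual edges then leaves a
partition of $E$ into $k$ forests, some of which may be empty.

\begin{lemma}
\label{lem-invariants}
Every call to $\ins$ satisfies $(*)$, and the following hold after every step, including a failing one.
\begin{enumerate}
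\item[(a)] The ends of a real edge of level $\ell\ge1$ lie in the same block of $\Pi_{j,\ell-1}$, for every $j$.
\item[(b)] $\Pi_{j+1,\ell}$ refines $\Pi_{j,\ell}$, for all $\ell$ and all $j<k$.
\item[(c)] Every block with at least $s$ vertices of $V$ is grounded.
\end{enumerate}
\end{lemma}
\begin{proof}
All three statements hold at the start. Suppose they hold before a step. The edge $e$ is raised from level
$\ell$ only if its ends share a block of $\Pi_{k,\ell}$. By (b) they then share a block of every
$\Pi_{j,\ell}$. Blocks never split, so (a) is maintained. Statement (b) also justifies the binary search, and (a)
shows that the call in item~2 satisfies $(*)$.

Let $D$ be the block of $\Pi_{j,\ell}$ created in item~2. If $j>1$, the ends of $e$ share a block of
$\Pi_{j-1,\ell}$, by the choice of $j$. By (b), this block contains both of the merged blocks, and so contains
$D$. Making $\Pi_{j,\ell}$ coarser cannot violate its relation with $\Pi_{j+1,\ell}$. Thus (b) holds after
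item~2.

Only $D$ can violate (c), and in that case item~3 grounds it. If $\ell\ge1$, the block of $\Pi_{j,\ell-1}$
containing $D$ has at least $s$ vertices of $V$, so it contains $g$. Hence the second call satisfies $(*)$.
If $j>1$, the block of $\Pi_{j-1,\ell}$ containing $D$ contains $g$ for the same reason. By (b) it then contains
the whole grounded block of $\Pi_{j,\ell}$. So (b) also holds after item~3.
\qed
\end{proof}

\subsection{Virtual edges are rare}
\label{sec-virtual}

Let $N_\ell$ be the number of virtual edges created so far at level $\ell$, including those later discarded.
Each one created in $F_j$ adds at least $s$ vertices to the grounded block of $\Pi_{j,\ell}$, and they never
leave it. A grounded block with $x$ vertices of $V$ contains $x$ edges of $F_j^{\ge\ell}$. Summing over $j$ gives
\begin{equation}
\label{eq-virtual}
N_\ell\le R_\ell/s=\delta^2R_\ell .
\end{equation}

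The counter $R_i$ includes the virtual edges of all levels $\ell\ge i$, so we must add up these bounds. The test in
item~5 makes the sum geometric. A step changes only one counter $R_\ell$, and increases it. Among the
inequalities
\begin{equation}
\label{eq-decay}
R_h\le(1-\delta)R_{h-1}\qquad(h\ge1),
\end{equation}
it can therefore break only the one with $h=\ell$, which is the one we test. Consequently
(\ref{eq-decay}) holds for all $h$ as long as the algorithm has not failed. After a failure at level $i$ it still holds for all
$h>i$.

Let $E_i$ be the set of real edges of level at least $i$.

\begin{lemma}
\label{lem-real}
If $(\ref{eq-decay})$ holds for all $h>i$, then $|E_i|\ge(1-\delta)R_i$.
\end{lemma}
\begin{proof}
By (\ref{eq-virtual}), the number of virtual edges counted by $R_i$ is at most
\[
\sum_{\ell\ge i}N_\ell\le\delta^2R_i\sum_{x\ge0}(1-\delta)^x=\delta R_i .
\]
The other edges counted by $R_i$ belong to $E_i$, and no real edge is in two forests.
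\qed
\end{proof}

Now suppose the algorithm fails at level $i$. By Lemma~\ref{lem-invariants}(a), each of the $k$ forests
$F_j^{\ge i-1}$ connects the ends of every edge of $E_i$. Hence $R_{i-1}\ge k\cdot r(E_i)$. Together with
Lemma~\ref{lem-real} and the failed test, this gives
\[
|E_i|\ \ge\ (1-\delta)R_i\ >\ (1-\delta)^2R_{i-1}\ \ge\ (1-\delta)^2k\cdot r(E_i).
\]
Some component of $E_i$ thus has density greater than $(1-\delta)^2k$, and we return its vertex set.

\subsection{Running time}
\label{sec-time}

\paragraph{Insertions.}
Consider any moment between steps, before a failure. Lemma~\ref{lem-real} with $i=0$ gives
$R_0\le m/(1-\delta)\le2m$. By (\ref{eq-decay}), the number of insertions so far is
\[
R=\sum_{\ell\ge0}R_\ell\le R_0/\delta\le2mt .
\]
Each step makes one or two insertions. So the algorithm stops after $O(mt)$ steps, and its binary searches
take $O(mt\log(2k))$ time in total.

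\paragraph{Raises.}
At the same moment, the number of raises so far equals the sum of the levels of all real edges. We split this
sum into three parts.
\begin{itemize}
\item The edges in the forests contribute at most $\sum_{\ell\ge1}R_\ell\le R$.
\item An edge returns to the waiting list only in a step that creates a virtual edge. Each such step returns at
most one edge, whose level is one less than that of the virtual edge. By (\ref{eq-virtual}) and
(\ref{eq-decay}), the waiting edges contribute at most
$\sum_\ell\ell N_\ell\le\delta^2R_0\sum_\ell\ell(1-\delta)^\ell\le R_0$.
\item If the current edge has level $\ell$, then $R_0,\ldots,R_{\ell-1}$ are positive by
Lemma~\ref{lem-invariants}(a). So it contributes at most $R$.
\end{itemize}
The last argument also shows that a final, failing step makes at most $R$ further raises. There are thus
$O(mt)$ raises, and each takes constant time.

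\paragraph{Merging blocks.}
Call a vertex {\em engaged} at $(j,\ell)$ if its block in $\Pi_{j,\ell}$ is not a singleton. An insertion
engages at most two new vertices, at a single pair $(j,\ell)$. So there are $O(mt)$ triples $(v,j,\ell)$ such
that $v$ is ever engaged at $(j,\ell)$.

We charge the time in Lemma~\ref{lem-insert} to the triples $(v,j,\ell)$ with $v$ in the lighter block. When a
triple is charged, its block is not grounded. By Lemma~\ref{lem-invariants}(c) this block has fewer than $s$
vertices in item~2, and so fewer than $2s$ vertices in item~3. After the charge the block has at least doubled or has
become grounded. Each triple is therefore charged $O(\log s)=O(\log t)$ times, for a total of $O(mt\log t)$.

\paragraph{Storage.}
We cannot afford to initialize a descriptor for every triple. We store a pointer from $v$ to its block in
$\Pi_{j,\ell}$ only if $v$ is engaged at $(j,\ell)$ or at $(j,\ell-1)$. In all other cases this block is still a
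singleton with no parent and stamp $0$. For a fixed $v$, the set of pairs at which $v$ is engaged is closed under
decreasing $\ell$. It is also closed under decreasing $j$, because Lemma~\ref{lem-invariants}(b) holds after
every insertion. The pointers of $v$ therefore fit without gaps in an array indexed by $\ell$, whose entries
are arrays indexed by $j$. We grow these arrays by doubling. This gives constant-time access, at a total cost of
$O(mt)$ time and space.

Adding up the four costs proves our first theorem on decompositions.

\begin{theorem}
\label{thm-few}
Given integers $k\ge1$ and $t\ge2$, in $O(mt\log(kt))$ time we can either partition $E$ into $k$ forests or find
a set $S$ with $\rho(S)>(1-1/t)^2k$.
\end{theorem}

\section{Decomposition into Any Number of Forests}
\label{sec-many}

Two tasks remain. We must remove the factor $\log k$ from Theorem~\ref{thm-few}, and we must choose $k$.

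\subsection{Splitting the graph}
\label{sec-split}

When $k$ is large, we split $E$ into parts that need only $O(t^2)$ forests each. The split has to be fair to every
vertex set. For large sets this follows from an orientation with small outdegrees. For small sets it follows
from spreading parallel edges evenly. The orientation is supplied by the next lemma, which is a simpler
relative of Theorem~\ref{thm-few} and is proved in Appendix~\ref{sec-orientation}.

\begin{lemma}
\label{lem-orient}
Given integers $p\ge1$ and $t\ge2$, in $O(mt)$ time we can either orient $G$ so that every outdegree is at most
$p$, or find a set $S$ with $\rho(S)>(1-1/t)p$.
\end{lemma}

Let $t\ge14$, $\delta=1/t$ and $t^2\le k\le m$. Put
\[
p=\lfloor(1-5\delta)k\rfloor,\qquad q=\lfloor k/t^2\rfloor,\qquad K=k/q .
\]
Then $p\ge(1-6\delta)k\ge1$ and $t^2\le K<2t^2$. We first apply Lemma~\ref{lem-orient}. If it returns a set,
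that set has density greater than $(1-7\delta)k$, and we stop.

Otherwise we list the outgoing edges of every vertex so that edges with the same head are consecutive. A radix
sort does this in $O(m)$ time. We deal each list cyclically into $q$ parts $G_1,\ldots,G_q$. Each part has
two properties:
\begin{enumerate}
\item[(i)] its outdegrees are at most $p/q+1\le(1-4\delta)K$;
\item[(ii)] if $G$ has $\mu$ edges directed from $u$ to $v$, the part has at most $\mu/q+1$ of them.
\end{enumerate}
We apply Theorem~\ref{thm-few} to each nonempty part, with its isolated vertices removed, asking for
$\lfloor K\rfloor$ forests. Since $K<2t^2$, these calls take $O(mt\log t)$ time together. If all of them succeed,
we have at most $q\lfloor K\rfloor\le k$ forests.

Suppose instead that the call on $G_i$ returns a set $S$. Write $\rho_i$ for density in $G_i$. Since
$\lfloor K\rfloor\ge(1-\delta)K$, we have
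\[
\rho_i(S)>(1-\delta)^2\lfloor K\rfloor\ge(1-3\delta)K .
\]
This forces $|S|<t$. Indeed, for $|S|\ge t$ property (i) would give
\[
\rho_i(S)\le(1-4\delta)K\cdot\frac{|S|}{|S|-1}\le\frac{1-4\delta}{1-\delta}\,K\le(1-3\delta)K .
\]
Summing property (ii) over the $|S|(|S|-1)$ ordered pairs in $S$, and dividing by $|S|-1$, we obtain
$\rho_i(S)\le\rho(S)/q+|S|$. As $|S|<t\le\delta K$, it follows that $\rho(S)>(1-4\delta)qK=(1-4\delta)k$.

For $k<t^2$ no splitting is needed, and we apply Theorem~\ref{thm-few} directly. All cases are covered by the
following statement.

\begin{lemma}
\label{lem-test}
Given integers $1\le k\le m$ and $t\ge14$, in $O(mt\log t)$ time we can either partition $E$ into $k$ forests or
find a set $S$ with $\rho(S)>(1-7/t)k$.
\end{lemma}

\subsection{Choosing the number of forests}
\label{sec-search}

We search for $k$ with tests of increasing accuracy, so that the last test dominates the cost. Let $d$ be as in
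Lemma~\ref{lem-peel}. We maintain numbers $d/2\le x<y\le d$, a set $S$ with $\rho(S)\ge x$, and a partition of
$E$ into at most $\lceil y\rceil$ forests. Lemma~\ref{lem-peel} provides these for $x=d/2$ and $y=d$.

While $y>(1+\eps)x$, we put $z=(x+y)/2$ and apply Lemma~\ref{lem-test} with
\[
k=\lceil z\rceil,\qquad t=\left\lceil\frac{28d}{y-x}\right\rceil .
\]
Here $k\le d\le m$ and $t\ge56$. If we obtain a partition, we keep it and replace $y$ by $z$. If we obtain a set,
its density exceeds
\[
(1-7/t)z\ \ge\ z-7d/t\ \ge\ z-(y-x)/4\ =\ x+(y-x)/4 .
\]
We then keep this set and replace $x$ by $x+(y-x)/4$.

In both cases $y-x$ falls to at most three quarters of its value, so $28d/(y-x)$ grows by a factor of at least
$4/3$. Whenever a test is made we have $y-x>\eps d/2$, so this quantity is less than $56/\eps$. The values of $t$
therefore sum to $O(1/\eps)$, and the tests take $O(m\eps^{-1}\log\eps^{-1})$ time in all. At the end,
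$y\le(1+\eps)x\le(1+\eps)\rho(S)$. This completes the proof of our main result.

\begin{theorem}
\label{thm-main}
Let $G$ be a multigraph with $m$ edges, and let $0<\eps\le1/2$. In $O(m\eps^{-1}\log\eps^{-1})$ time we can
deterministically find a set $S$ and a partition of $E$ into at most
\[
\lceil(1+\eps)\rho(S)\rceil\le\lceil(1+\eps)\gamma\rceil
\]
forests.
\end{theorem}

The partition is optimal whenever $\gamma\le a/(1+\eps)$. Two particular choices of $\eps$ give the other
results announced in the introduction.

\begin{corollary}
A multigraph of arboricity $a$ can be partitioned into at most $a+1$ forests in $O(ma\log(2a))$ time.
\end{corollary}
\begin{proof}
The integer $d$ of Lemma~\ref{lem-peel} satisfies $\gamma\le d<2a$. With $\eps=1/(2d)$ we have
$(1+\eps)\gamma\le a+1$.
\qed
\end{proof}

\begin{corollary}
A simple graph that is given as a union of $p$ pseudoforests can be partitioned into $p+1$ forests in
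$O(mp\log(2p))$ time.
\end{corollary}
\begin{proof}
If $|S|\le2p+1$ then $\rho(S)\le|S|/2\le p+1/2$, because the graph is simple. Otherwise
$\rho(S)\le p|S|/(|S|-1)<p+1/2$. Hence $\gamma\le p+1/2$, and $\eps=1/(2p+1)$ gives $(1+\eps)\gamma\le p+1$.
\qed
\end{proof}

\section{Conclusions and Open Problems}
\label{sec-conclusion}

A nearly optimal forest decomposition can be found in time proportional to the size of the graph. Two questions
seem natural. The first concerns packing: if a graph has a fractional packing of $(1+\eps)k$ spanning trees,
can $k$ edge-disjoint spanning trees be constructed in linear time? Grounding does not apply directly. It leaves
large trees unconnected, which is harmless when covering with forests but is not allowed when packing spanning trees. The
second is whether the factor $\log\eps^{-1}$ can be removed from Theorem~\ref{thm-main}, so that forests become as
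cheap as the orientations of Lemma~\ref{lem-orient}.

\appendix

\section{Computing the orientation}
\label{sec-orientation}

Here we prove Lemma~\ref{lem-orient}. The algorithm is the push-relabel method of Goldberg and
Tarjan~\cite{GT88}, with the stopping rule of Section~\ref{sec-algorithm}. As before, $\delta=1/t$.

\subsection{The procedure}

Each vertex $u$ has a height $h(u)$, initially $0$, and a list $Q(u)$ of outgoing edges that are still to be
examined, initially empty. Let $n_\ell$ be the number of vertices of height at least $\ell$.

We add the edges one at a time. A new edge is directed away from an end of smaller height, with ties broken
arbitrarily. After each addition, while some vertex $u$ has outdegree $p+1$, we do one of the following.
\begin{enumerate}
\item If $Q(u)$ is not empty, remove an edge $u\to v$ from it. Reverse this edge if $h(v)<h(u)$.
\item If $Q(u)$ is empty, increase $h(u)$ by one and put all $p+1$ outgoing edges of $u$ in $Q(u)$. If the new
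height $\ell$ is at least $2$ and $n_\ell>(1-\delta)n_{\ell-1}$, then fail at height $\ell$ and stop.
\end{enumerate}
A reversal passes one unit of outdegree from $u$ to $v$. So at any time at most one vertex has outdegree $p+1$,
and none has more. An edge stops being outgoing from $u$ only when it is removed from $Q(u)$, so $Q(u)$ contains
only outgoing edges. If the procedure ends without failing, all outdegrees are at most $p$.

\subsection{Analysis}

Three invariants hold throughout:
\begin{enumerate}
\item[(a)] every edge $u\to v$ with $h(v)<h(u)$ is in $Q(u)$;
\item[(b)] every edge $u\to v$ has $h(v)\ge h(u)-1$;
\item[(c)] every vertex of positive height has outdegree at least $p$.
\end{enumerate}
An edge that has just been added or reversed does not point downwards. It can start to do so only when its tail
rises, and it is then placed in the list of its tail. This gives (a). A vertex rises only when its list is
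empty, and by (a) it then has no downward edge. This gives (b). Finally, a vertex rises, or loses an outgoing
edge, only when its outdegree is $p+1$. This gives (c).

Suppose the procedure fails at height $\ell$, and let $S$ be the set of vertices of height at least $\ell-1$. By
(b) and (c), each vertex of height at least $\ell$ has at least $p$ outgoing edges, all inside $S$. Therefore
\[
|E[S]|\ge pn_\ell>(1-\delta)pn_{\ell-1}=(1-\delta)p|S| .
\]
In particular $|S|\ge2$ and $\rho(S)>(1-\delta)p$, as required.

It remains to bound the time. A rise to height $\ell$ increases $n_\ell$ and changes no other counter. So until
a failure we have $n_\ell\le(1-\delta)n_{\ell-1}$ for all $\ell\ge2$. By (c), $n_1\le m/p$. The number of rises,
including a failing one, is thus at most
\[
1+n_1/\delta\le1+mt/p .
\]
Each rise puts $p+1\le m$ edges in a list, and each execution of item~1 removes one edge from a list in constant
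time. The total time is $O(mt)$.
\qed

\end{document}
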